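\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\U}{\operatorname{U}}
\renewcommand{\O}{\operatorname{O}}
\newcommand{\Imp}{\operatorname{Imp}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\lact}{\triangleright}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{maintheorem}{Theorem}
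\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\title{Orbit maps, and a short construction of smooth Fock bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of the theorem of Kristel and Waldorf that Fock bundles are rigged Hilbert space bundles with a smooth Clifford multiplication. The smoothness of all operations in the typical fibre is read off from a single criterion for maps into a space of smooth vectors. The density of the smooth vectors comes from a power series for the vacuum.
\end{abstract}

\tableofcontents

\section{Introduction}

A Lagrangian $L$ in a complex Hilbert space $V$ with real structure determines a Fock space $\F_L$, which is an irreducible module for the Clifford C$^*$-algebra $\Cl(V)$. The symmetries of this module form a central extension of Banach Lie groups,
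\begin{equation}\label{eq:ce}
1\to \U(1)\to \Imp_L(V)\stackrel{q}{\to}\O_L(V)\to 1 .
\end{equation}
Bundles of Fock spaces, such as the spinor bundle on loop space studied by Stolz--Teichner \cite{ST} and Ambler \cite{Am}, are glued with the action of the implementers $\Imp_L(V)$ on $\F_L$. In infinite dimensions this action is not smooth, and so the gluing produces only a continuous bundle.

Kristel and Waldorf \cite{KW} obtain smooth bundles by passing to the Fr\'echet spaces of smooth vectors, $\F_L^\infty\subset\F_L$ for the action of $\Imp_L(V)$ and $\Cl(V)^\infty\subset\Cl(V)$ for the action of $\O(V)$. They call a smooth homomorphism $\omega:\G\to\O_L(V)$ a \emph{Fock extension} of the Fr\'echet Lie group $\G$. Write $\widetilde\G$ for the pullback of \eqref{eq:ce} along $\omega$. Their main theorem is the following.

\begin{maintheorem}\label{th:A}
Let $\omega$ be a Fock extension of $\G$, let $\E$ be a principal $\G$-bundle over a Fr\'echet manifold $\M$, and let $\widetilde\E$ be a lift of $\E$ to $\widetilde\G$. Then
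\[
\F_L^\infty(\widetilde\E):=(\widetilde\E\times\F_L^\infty)/\widetilde\G
\qquad\text{and}\qquad
\Cl_V^\infty(\E):=(\E\times\Cl(V)^\infty)/\G
\]
are a rigged Hilbert space bundle and a rigged C$^*$-algebra bundle over $\M$. Their typical fibres $\F_L^\infty$ and $\Cl(V)^\infty$ are dense in $\F_L$ and $\Cl(V)$. Clifford multiplication makes $\F_L^\infty(\widetilde\E)$ a rigged $\Cl_V^\infty(\E)$-module bundle.
\end{maintheorem}

The difficulty lies in the typical fibre. The proof in \cite{KW} takes the Lie group $\Imp_L(V)$ and the density of $\F_L^\infty$ from \cite{KWf}, where charts are made by exponentiating unbounded operators. It then applies three results of Neeb on smooth vectors \cite{Nd}, and treats Clifford multiplication by a separate estimate. In this article we prove Theorem~\ref{th:A}, for the same spaces with the same topologies, in two steps.
\begin{itemize}
\item Let a Banach Lie group $G$ act isometrically on a Banach space $X$. We show that a map $f$ is smooth into $X^\infty$ if and only if $(g,m)\mapsto gf(m)$ is smooth into $X$ (Proposition~\ref{prop:test}). Completeness of $X^\infty$ is a by-product of the proof. Every smoothness statement about the fibre then reduces to an algebraic identity.
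\item We use the vector $U\Omega$, where $\Omega$ is the vacuum, to fix the phase of an implementer $U$. Up to a scalar it is given by a power series, for which a crude local bound is enough. This yields the Lie group structure and a dense set of smooth vectors together (Proposition~\ref{prop:imp}).
\end{itemize}
The following table compares the two proofs.
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{4.1cm}|p{5.5cm}|p{4.9cm}|}\hline
\textbf{Statement} & \textbf{Proof in \cite{KW}} & \textbf{Proof here}\\\hline\hline
$\Imp_L(V)$ is a Lie group and $\F_L^\infty$ is dense & \cite[Thm.~3.15, Prop.~3.17]{KWf} & Lemma~\ref{lem:vac}, Proposition~\ref{prop:imp}\\\hline
The fibres are complete & \cite[Prop.~5.4]{Nd} & Lemma~\ref{lem:ev}\\\hline
The groups act smoothly & \cite[Thm.~4.4]{Nd}, \cite[Prop.~4.35]{Am} & $g(hx)=(gh)x$\\\hline
$\Cl(V)^\infty$ is a Fr\'echet algebra & \cite[Thm.~6.2]{Nd} & $\theta_g(aa')=\theta_g(a)\theta_g(a')$\\\hline
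Clifford multiplication is smooth & Non-commutative binomial formula and seminorm estimates & $U(a\lact v)=\theta_{q(U)}(a)\lact Uv$\\\hline
\end{tabular}
\end{center}
Our proof assumes basic calculus and the classical facts needed to write down \eqref{eq:ce}, which are listed in Section~\ref{sec:imp}. It does not use the results in the middle column. We refer to the construction in \cite{KWf} only to check that our Lie group structure is the same as theirs.

The second theorem of \cite{KW} is a formal consequence of the first. We include it for completeness, with essentially the original argument.

\begin{maintheorem}\label{th:B}
Let $\T$ be the trivialization of the lifting gerbe of $\E$ that corresponds to $\widetilde\E$. Then $\T$ untwists the twisted Fock bundle to $\F^\infty_L(\widetilde\E)$. That is, there is a canonical isometric isomorphism $\F^\infty(\E)^{\tw}\cong\tw_\T(\F_L^\infty(\widetilde\E))$ of twisted rigged $\Cl_V^\infty(\E)$-module bundles.
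\end{maintheorem}

Both of our steps have predecessors. For finite-dimensional groups, the criterion amounts to the exponential law for $C^\infty(G,X)$, and Michor \cite{Mi} proves smoothness of the action in this way. For Banach Lie groups, the topology on $X^\infty$ and the iteration of the formula for the derivative are from Neeb \cite[Section~4]{Nd}, whose proof contains the case where $f$ is an orbit map. Marquis and Neeb \cite{MN} use a criterion of the same kind, alongside the theorems of \cite{Nd}. The exponential formula for the vacuum is classical, see \cite[Chapter~12]{PS} and \cite{PR}. Neeb \cite[Section~10]{Ns} derives the Lie group structure from the smooth orbit of the vacuum ray, and Janssens--Neeb \cite[Theorem~4.3]{JN} do so for general projective representations. Section~\ref{sec:imp} is a stripped-down version of their method. Our contribution is the short route: we prove the criterion first and directly, and let it replace the separate arguments in the table. Ludewig \cite{Lu} has simplified the construction of the spinor bundle in another direction. His bundle is continuous and carries a ``smoothing structure'', so it does not give Theorem~\ref{th:A}.

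The article is organized as follows. Section~\ref{sec:general} contains the definitions and the criterion, Section~\ref{sec:fibre} treats the typical fibre, and Section~\ref{sec:bundles} proves Theorems~\ref{th:A} and~\ref{th:B}.

\section{Rigged structures and smooth vectors}\label{sec:general}

This section does not involve Fock spaces. We use the calculus of \cite[Part~I]{Ha}: a continuous map $f$ between open subsets of Fr\'echet spaces is $C^{k+1}$ if its directional derivative $df(m,h)$ exists and is $C^k$ in $(m,h)$. Continuous real-multilinear maps are smooth, and a continuous map with continuous partial derivatives is $C^1$.

\subsection{Rigged spaces and their bundles}

We recall the notions from \cite[Section~2]{KW} that occur in Theorem~\ref{th:A}.

\begin{definition}\label{def:rigged}
A Fr\'echet space $E$ with a continuous inner product is called a \emph{rigged Hilbert space}. A Fr\'echet space $A$ with a continuous product, involution and norm is called a \emph{rigged C$^*$-algebra} if its norm completion is a C$^*$-algebra. A representation of $A$ on $E$ makes $E$ a \emph{rigged $A$-module} if $A\times E\to E$ is smooth, $\|av\|\le\|a\|\|v\|$, and $\langle av,w\rangle=\langle v,a^*w\rangle$.
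\end{definition}

\begin{definition}\label{def:bundles}
Consider a Fr\'echet vector bundle whose fibres carry inner products. It is a \emph{rigged Hilbert space bundle} with typical fibre $E$ if it has smooth local trivializations that identify these with the inner product of $E$. \emph{Rigged C$^*$-algebra bundles} are defined likewise, using the product, involution and norm of $A$. A fibrewise action of a bundle of the second kind on one of the first kind defines a \emph{rigged module bundle} if, near each point, some pair of such trivializations identifies it with the given action $A\times E\to E$.
\end{definition}

\subsection{Maps into a space of smooth vectors}

Let $G$ be a Banach Lie group, and fix a compatible norm on its Lie algebra $\g$. Let $G$ act on a Banach space $X$ by linear isometries. No continuity of the action is assumed. The space $X^\infty$ of \emph{smooth vectors} consists of those $x$ whose orbit map $g\mapsto gx$ is smooth.

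For $x\in X^\infty$ and $\xi\in\g$ put $\xi x:=\partial_t|_0\exp(t\xi)x$. The orbit map of $\xi x$ is the derivative of the orbit map of $x$ along the left-invariant vector field $\xi$, so $\xi x\in X^\infty$. The expression
\begin{equation}\label{eq:jet}
(J_nx)(\xi_1,\dots,\xi_n):=\xi_1\cdots\xi_nx=\partial_{t_1}\cdots\partial_{t_n}\big|_{0}\exp(t_1\xi_1)\cdots\exp(t_n\xi_n)x
\end{equation}
defines an element $J_nx$ of the Banach space $\Mult^n(\g,X)$ of continuous $n$-linear maps, with $J_0x=x$. We give $X^\infty$ the seminorms $p_n(x):=\|J_nx\|$ for $n\ge0$. This is the topology used in \cite{Nd,KW}, since every continuous seminorm on $X$ is bounded by a multiple of the norm.

\begin{lemma}\label{lem:ev}
The space $X^\infty$ is Fr\'echet, and $\ev:G\times X^\infty\to X$, $(g,x)\mapsto gx$, is smooth.
\end{lemma}

\begin{proof}
The map $J=(J_n)$ embeds $X^\infty$ into the Fr\'echet space $\prod_{n\ge0}\Mult^n(\g,X)$. Let $Y$ be the closure of its image. The formula
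\[
(\xi y)_n(\xi_1,\dots,\xi_n):=y_{n+1}(\xi_1,\dots,\xi_n,\xi)
\]
is continuous and bilinear in $(\xi,y)$, and $\xi Jx=J(\xi x)$. It therefore defines a smooth map $\g\times Y\to Y$.

Extend $\ev$ to $G\times Y$ by $\ev(g,y):=gy_0$. This map is continuous, because $\|\ev(g,y)-\ev(g,y')\|=\|y_0-y_0'\|$ and $\ev(\cdot,y)$ is continuous for a dense set of $y$. For a smooth curve $\gamma$ in $G$, with $\xi(s):=\gamma(s)^{-1}\gamma'(s)\in\g$, we have
\[
\ev(\gamma(t),y)-\ev(\gamma(0),y)=\int_0^t\ev(\gamma(s),\xi(s)y)\,ds .
\]
Indeed, this holds for $y\in J(X^\infty)$, and both sides are continuous in $y$. As $\ev$ is also linear in $y$, it has continuous partial derivatives. In the left trivialization of $TG$ its derivative is
\begin{equation}\label{eq:dev}
d\ev(g,y;\xi,y')=\ev(g,\xi y+y').
\end{equation}
If $\ev$ is $C^k$, then so is the right hand side. Hence $\ev$ is smooth on $G\times Y$.

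In particular, $y_0\in X^\infty$ for every $y\in Y$, and $\xi(y_0)=(\xi y)_0$ by \eqref{eq:dev}. Iterating gives $\xi_1\cdots\xi_n(y_0)=y_n(\xi_1,\dots,\xi_n)$, that is, $y=J(y_0)$. Thus $J(X^\infty)=Y$, and both claims follow.
\end{proof}

\begin{proposition}\label{prop:test}
Let $N$ be a Fr\'echet manifold. A map $f:N\to X$ takes values in $X^\infty$ and is smooth as a map $N\to X^\infty$ if and only if the following map is smooth:
\[
\hat f:G\times N\to X,\qquad (g,m)\mapsto gf(m).
\]
\end{proposition}

\begin{proof}
If $f:N\to X^\infty$ is smooth, then so is $\hat f$, by Lemma~\ref{lem:ev}. Conversely, let $\hat f$ be smooth. Then $f$ takes values in $X^\infty$ and is smooth as a map into $X$. We may assume that $N$ is open in a Fr\'echet space. We show by induction on $k$, for all such $N$ and $f$ at once, that $f:N\to X^\infty$ is $C^k$.

For $k=0$, fix $n\geq 0$ and $m_0\in N$. By \eqref{eq:jet} and the smoothness of $\hat f$, the $X$-valued map $\Phi(m;\xi):=\xi_1\cdots\xi_nf(m)$ is smooth on $N\times\g^n$. Its derivative $d_1\Phi(m,h;\xi)$ with respect to $m$ is continuous, so it has norm at most $1$ near $(m_0,0;0)$. It is also multilinear in $(h,\xi_1,\dots,\xi_n)$. By scaling, there is a continuous seminorm $r$ with
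\[
\|d_1\Phi(m,h;\xi)\|\le r(h)\|\xi_1\|\cdots\|\xi_n\|
\]
for all $h$, all $\xi$, and all $m$ in a convex neighbourhood of $m_0$. Integrating along the segment from $m_0$ to $m$ gives $p_n(f(m)-f(m_0))\le r(m-m_0)$. So $f:N\to X^\infty$ is continuous.

For the inductive step, let $df$ be the derivative of $f$ as a map into $X$. Then $\widehat{df}$ is a partial derivative of $\hat f$, hence smooth. By induction, $df$ is $C^k$ into $X^\infty$. In the identity
\[
\frac{f(m+th)-f(m)}{t}=\int_0^1df(m+sth,h)\,ds,
\]
which holds in $X$, the integral therefore converges in the Fr\'echet space $X^\infty$, and it tends to $df(m,h)$ in $X^\infty$ as $t\to0$. So $df$ is also the derivative of $f:N\to X^\infty$, and this map is $C^{k+1}$.
\end{proof}

\section{The rigged Fock representation}\label{sec:fibre}

We now construct the typical fibre. We first give the implementers a Lie group structure for which the vacuum is visibly a smooth vector, and then apply Proposition~\ref{prop:test}.

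\subsection{Vacuum vectors and implementers}\label{sec:imp}

Let $V$ be a complex Hilbert space, with inner product linear in the first variable and with an anti-unitary involution $v\mapsto\bar v$. Put $b(v,w):=\langle v,\bar w\rangle$, a symmetric bilinear form. Let $L$ be a Lagrangian, so that $V=L\oplus\bar L$ orthogonally, and let $P$ and $P^\perp$ be the two projections. We take the following classical material as given.
\begin{itemize}
\item The C$^*$-algebra $\Cl(V)$ is generated by $V$, with $vw+wv=2b(v,w)$ and $v^*=\bar v$. These relations show that $V\to\Cl(V)$ is bounded. Each $g$ in the group $\O(V)$ of unitaries commuting with the involution extends to a $*$-automorphism $\theta_g$ of $\Cl(V)$.
\item The Fock space $\F_L$ is the Hilbert completion of $\Lambda L$, with vacuum $\Omega:=1$. It is an irreducible $\Cl(V)$-module \cite[Theorem~2.4.2]{PR}, and we write $\lact$ for the action. A vector $v\in L$ acts by $\sqrt2\,v\wedge{}$. A vector $w\in\bar L$ acts by $\sqrt2\,\iota_w$, where $\iota_w=(\bar w\wedge{})^*$ is the graded derivation with $\iota_wv=b(v,w)$.
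\item A unitary $U$ on $\F_L$ \emph{implements} $g\in\O(V)$ if, for all $a\in\Cl(V)$ and $v\in\F_L$,
\begin{equation}\label{eq:imp}
U(a\lact v)=\theta_g(a)\lact Uv .
\end{equation}
By the theorem of Shale and Stinespring \cite[Theorem~3.3.5]{PR}, such a $U$ exists if and only if $PgP^\perp$ is Hilbert--Schmidt. By irreducibility it is unique up to a phase. These $g$ form the group $\O_L(V)$, their implementers form $\Imp_L(V)$, and $q(U):=g$. This gives \eqref{eq:ce} as a sequence of abstract groups.
\item The groups $\O(V)$ and $\O_L(V)$ are Banach Lie groups. They are Lie subgroups of the units of two Banach algebras: the bounded operators on $V$, and the bounded operators with Hilbert--Schmidt off-diagonal blocks. In particular, $\O_L(V)\to\O(V)$ is smooth, and $g\mapsto PgP^\perp$ is smooth on $\O_L(V)$ in the Hilbert--Schmidt norm.
\end{itemize}

Call a section $\sigma$ of $q$ over an open set \emph{admissible} if $g\mapsto\sigma(g)\Omega\in\F_L$ is smooth.

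\begin{lemma}\label{lem:vac}
Admissible sections exist around every point of $\O_L(V)$.
\end{lemma}

\begin{proof}
It suffices to find one around $1$, since then $g\mapsto U_0\,\sigma(q(U_0)^{-1}g)$ is admissible around $q(U_0)$.

Let $\F_n\subset\F_L$ be the closure of $\Lambda^nL$. The map $v_1\wedge\dots\wedge v_n\mapsto\sqrt{n!}\operatorname{Alt}(v_1\otimes\dots\otimes v_n)$ is isometric, and antisymmetrization is an orthogonal projection. Hence $\|x\wedge y\|^2\le\binom{j+k}{j}\|x\|^2\|y\|^2$ in degrees $j$ and $k$. So the wedge product extends to $\F_j\times\F_k$, and the Leibniz rule for $\iota_w$ persists. For unit vectors $\zeta_1,\dots,\zeta_n\in\F_2$ we get
\[
\|\zeta_1\wedge\dots\wedge\zeta_n\|^2\le 2^{-n}(2n)!\le 2^n(n!)^2 .
\]
Thus the power series $e^\zeta:=\sum_n\zeta^n/n!$ defines an analytic map from the ball $\|\zeta\|<2^{-1/2}$ of $\F_2$ to $\F_L$. Moreover, $e^\zeta\ne0$ and $\iota_we^\zeta=(\iota_w\zeta)\wedge e^\zeta$.

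For $g$ near $1$, the block $P^\perp g|_{\bar L}$ is invertible, and
\[
g(\bar L)=\{w+Z_gw\mid w\in\bar L\},\qquad Z_g:=Pg\,(P^\perp g|_{\bar L})^{-1}:\bar L\to L .
\]
The operator $Z_g$ depends smoothly on $g$ in the Hilbert--Schmidt norm, and $Z_1=0$. Since $b$ vanishes on $L$, $\bar L$ and $g(\bar L)$, the form $b(Z_gw,w')$ is skew. Choose an orthonormal basis $(l_i)$ of $L$ and put
\[
\zeta_g:=-\tfrac12\sum_{i,j}b(Z_g\bar l_i,\bar l_j)\,l_i\wedge l_j\in\F_2 .
\]
This is a bounded linear function of the Hilbert--Schmidt operator $Z_g$, and skewness gives $\iota_w\zeta_g=-Z_gw$. Therefore $\psi_g:=e^{\zeta_g}$ is smooth in $g$ near $1$, and it is annihilated by $g(\bar L)$.

If $U$ implements $g$, then by \eqref{eq:imp} the vector $U^*\psi_g$ is annihilated by all $\iota_w$. It is thus orthogonal to $v\wedge\F_L$ for all $v\in L$, and so it is a multiple of $\Omega$. Hence exactly one implementer $\sigma(g)$ of $g$ satisfies $\sigma(g)\Omega=\psi_g/\|\psi_g\|$. This section is admissible.
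\end{proof}

\begin{proposition}\label{prop:imp}
Declaring the admissible sections to be smooth makes \eqref{eq:ce} a central extension of Banach Lie groups, and every $u\in\Lambda L$ is a smooth vector. This Lie group structure is the one used in \cite{KW}.
\end{proposition}

\begin{proof}
Two admissible sections $\sigma,\sigma'$ differ by the smooth $\U(1)$-valued function $\langle\sigma'\Omega,\sigma\Omega\rangle$. So they make $\Imp_L(V)$ a smooth principal $\U(1)$-bundle over $\O_L(V)$, on which $U\mapsto U\Omega$ is smooth. With $g=q(U)$ we have
\[
U(v_1\cdots v_n\lact\Omega)=g(v_1)\cdots g(v_n)\lact U\Omega ,
\]
so $U\mapsto Uu$ is smooth for every $u\in\Lambda L$.

Next we show that $(U,U')\mapsto U^{-1}U'$ is smooth. Put $g:=q(U)^{-1}q(U')$. Near a given pair, choose an admissible section $\sigma$ defined around $g$, and a vector $u\in\Lambda L$ with $\langle\sigma(g)\Omega,u\rangle\ne0$. Then
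\[
U^{-1}U'=\frac{\langle U'\Omega,Uu\rangle}{\langle\sigma(g)\Omega,u\rangle}\,\sigma(g),
\]
which is smooth. This proves the first sentence.

The structure in \cite{KW} is defined in \cite[Section~3.5]{KWf} by the local section $\exp(\xi)\mapsto\exp(\tilde\xi)$. Here $\tilde\xi$ is the skew-adjoint, normally ordered second quantization of $\xi$, and $\tilde\xi\Omega$ is a fixed multiple of the two-vector of the Hilbert--Schmidt operator $P\xi P^\perp$. Hence $\|\exp(\tilde\xi)\Omega-\Omega\|\le\|\tilde\xi\Omega\|\to0$ as $\xi\to0$. So our coordinates $q(U)$ and $\langle U\Omega,\sigma(q(U))\Omega\rangle$ are continuous at $1$ for that structure. The identity map from that group to ours is then a continuous homomorphism of Banach Lie groups, and such homomorphisms are smooth \cite[Theorem~IV.1.18]{Nt}. As a smooth morphism of principal $\U(1)$-bundles over $\O_L(V)$, it is a diffeomorphism.
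\end{proof}

\subsection{Clifford multiplication on smooth vectors}

Let $\F_L^\infty$ be the space of smooth vectors for $\Imp_L(V)$, and let $\Cl(V)^\infty$ be the space of smooth vectors for the action $\theta$ of the full group $\O(V)$. Both actions are isometric.

\begin{theorem}\label{th:fibre}
The space $\Cl(V)^\infty$ is a rigged C$^*$-algebra with completion $\Cl(V)$, and $\F_L^\infty$ is a rigged $\Cl(V)^\infty$-module with completion $\F_L$. The actions $\O(V)\times\Cl(V)^\infty\to\Cl(V)^\infty$ and $\Imp_L(V)\times\F_L^\infty\to\F_L^\infty$ are smooth.
\end{theorem}

\begin{proof}
Both spaces are Fr\'echet by Lemma~\ref{lem:ev}. The norm and the inner product are continuous, since $p_0$ is the norm. The space $\F_L^\infty$ is dense by Proposition~\ref{prop:imp}. The space $\Cl(V)^\infty$ is dense because $g\mapsto\theta_g(v_1\cdots v_n)=g(v_1)\cdots g(v_n)$ is smooth for all $v_i\in V$.

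Let $f$ be one of the two group actions, the product, the involution, or Clifford multiplication, restricted in each case to smooth vectors. The map $\hat f$ of Proposition~\ref{prop:test} is, respectively,
\begin{align*}
(g,h,x)&\mapsto\ev(gh,x), & (g,a,a')&\mapsto\ev(g,a)\ev(g,a'),\\
(g,a)&\mapsto\ev(g,a)^*, & (U,a,v)&\mapsto\ev(q(U),a)\lact\ev(U,v).
\end{align*}
The last formula is \eqref{eq:imp}. All these maps are smooth, because $\ev$ is smooth and the remaining operations are bounded real-linear or bilinear maps of Banach spaces. By Proposition~\ref{prop:test}, each $f$ is a smooth map into the smooth vectors. The two other module conditions in Definition~\ref{def:rigged} hold in every $*$-representation of a C$^*$-algebra.
\end{proof}

\section{Fock bundles, untwisted and twisted}\label{sec:bundles}

It remains to glue. The group $\widetilde\G$ consists of the pairs $\tilde g=(g,U)\in\G\times\Imp_L(V)$ with $\omega(g)=q(U)$. A \emph{lift} of $\E$ is a principal $\widetilde\G$-bundle $\widetilde\E$ with a smooth bundle map $\phi:\widetilde\E\to\E$ such that $\phi(t\tilde g)=\phi(t)g$.

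\subsection{The Fock bundle}

\begin{proof}[Proof of Theorem~\ref{th:A}]
The claims about the typical fibres are in Theorem~\ref{th:fibre}. By the same theorem, $\widetilde\G$ acts smoothly on $\F_L^\infty$ by the unitaries $\tilde gv:=Uv$, and $\G$ acts smoothly on $\Cl(V)^\infty$ by the isometric $*$-automorphisms $ga:=\theta_{\omega(g)}(a)$. Hence the linear structures, the inner product, the product, the involution and the norm descend to the fibres of the associated bundles. By \eqref{eq:imp} we have $\tilde g(a\lact v)=ga\lact\tilde gv$, so
\[
[\phi(t),a]\lact[t,v]:=[t,a\lact v]
\]
is well defined too.

Choose smooth local sections $s_i$ of $\widetilde\E$ whose domains cover $\M$, and write $s_j=s_i\tilde g_{ij}$. The maps
\[
(m,v)\mapsto[s_i(m),v]\qquad\text{and}\qquad(m,a)\mapsto[\phi(s_i(m)),a]
\]
are fibrewise bijections, and they identify all the operations with those of the typical fibres. Their transition maps $(m,v)\mapsto(m,\tilde g_{ij}(m)v)$ and $(m,a)\mapsto(m,g_{ij}(m)a)$ are smooth. They therefore define Fr\'echet vector bundles, and they are the trivializations that Definition~\ref{def:bundles} asks for.

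Finally, the quotient map from $\widetilde\E\times\F_L^\infty$ is locally the diffeomorphism $(m,\tilde g,v)\mapsto(m,\tilde g,\tilde gv)$ followed by a projection, and likewise for the algebra bundle. So the quotient maps are submersions, which is the property that characterizes the manifold structures in \cite{KW}.
\end{proof}

\subsection{Twisting by the lifting gerbe}

We spell out the objects in Theorem~\ref{th:B}, following \cite[Sections~2.3 and~5.1]{KW}. Let $\pi:\E\to\M$ be the projection. The \emph{lifting gerbe} is the $\U(1)$-bundle $\mathcal Q$ over $\E\times_\M\E$ with fibres $\mathcal Q_{e_1,e_2}=\{\tilde g\mid e_2=e_1g\}$, together with the product of $\widetilde\G$. We regard a $\U(1)$-bundle as the set of unit vectors in its associated line bundle, which we mark by a subscript $\C$.

A \emph{twisted} rigged module bundle is a rigged $\pi^*\Cl_V^\infty(\E)$-module bundle $\mathcal K$ over $\E$ with an isometric, Clifford-linear isomorphism $\mathcal Q_\C\otimes\pr_2^*\mathcal K\to\pr_1^*\mathcal K$ that respects the product of $\mathcal Q$. The \emph{twisted Fock bundle} is $\F^\infty(\E)^\tw:=\E\times\F_L^\infty$. Here $[e,a]$ acts as $a$ in the fibre over $e$, and $\tilde g\otimes(e_2,v)\mapsto(e_1,\tilde gv)$. It has the required properties by Theorem~\ref{th:fibre} and \eqref{eq:imp}.

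The trivialization $\T$ is the $\U(1)$-bundle $\phi:\widetilde\E\to\E$ with the map $\tilde g\otimes t\mapsto t\tilde g^{-1}$. Accordingly, the scalar $z\in\U(1)$ acts on $\T$ as the central element $z^{-1}\in\widetilde\G$. For a module bundle $\mathcal K$ over $\M$ one puts $\tw_\T(\mathcal K):=\T_\C\otimes\pi^*\mathcal K$, with $\tilde g\otimes t\otimes k\mapsto t\tilde g^{-1}\otimes k$.

\begin{proof}[Proof of Theorem~\ref{th:B}]
Send $(e,v)\in\E\times\F_L^\infty$ to $t\otimes[t,v]$, for any $t\in\phi^{-1}(e)$. Replacing $t$ by $tz$ with $z\in\U(1)\subset\widetilde\G$ multiplies the two factors by $z^{-1}$ and $z$, so the map is well defined. In the trivializations given by a local section of $\phi$ it is the identity. Hence it is an isometric, Clifford-linear isomorphism of rigged Hilbert space bundles. It intertwines the two actions of $\mathcal Q$, because $t\tilde g^{-1}\otimes[t\tilde g^{-1},\tilde gv]=t\tilde g^{-1}\otimes[t,v]$.
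\end{proof}

\end{document}
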